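\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\h}{H^1}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\subjclass{20F05, 20D60, 20B05}
\title[Invariable generation of $d$-generated groups]{The number of invariable generators\\ of a $d$-generated finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_I(G)$ be the least number of elements that invariably generate a finite group $G$. We prove that if $G$ is $d$-generated and has composition length $c$, then $d_I(G)$ is given by an explicit function of the non-abelian crowns of $G$, up to an additive error $O(d\sqrt{\log c})$. We deduce that, for fixed $d\geq 2$, the largest value of $d_I(G)$ on the $d$-generated groups of order at most $x$ is asymptotic to
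$\frac1\pi\bigl(\frac32(d-1)\ln\ln x\cdot\ln\ln\ln x\bigr)^{1/2}$.
We obtain the corresponding asymptotic formula for permutation groups and for finite linear groups of given degree.
\end{abstract}

\maketitle

\section{Introduction}

Elements $g_1,\dots,g_t$ of a finite group $G$ \emph{invariably generate} $G$ if they still generate $G$ when each of them is replaced by an arbitrary conjugate. The notion comes from the computation of Galois groups, where Frobenius elements are known only up to conjugacy \cite{dixon}. We write $d_I(G)$ for the least possible $t$, and $d(G)$ for the least size of a generating set. Our subject is how much larger than $d(G)$ the number $d_I(G)$ can be.

Kantor, Lubotzky and Shalev proved that $d_I(G)\leq a+2b\leq\log_2|G|$, where $a$ and $b$ count the abelian and the non-abelian factors of a chief series \cite[Theorems 1.1 and 3.1]{ig}. For soluble groups Detomi and Lucchini replaced the chief length by a sum over the crowns \cite[Theorem 2]{DL}. Bounds in terms of the degree are known for permutation groups and linear groups \cite{DLperm,tracey}; for instance $d_I(G)\leq n/2$ if $G\leq\sym(n)$ and $n>3$. The bounds $\log_2|G|$ and $n/2$ are sharp because they are already sharp for $d(G)$, so they leave open the size of the gap between the two invariants. This gap is unbounded: there are $2$-generated powers of $\alt(m)$ for which $d_I$ grows at least like $\sqrt m\log m$ \cite[proof of Proposition 2.5]{ig}, and $d_I$ is unbounded even on $2$-generated soluble groups \cite{DLpro}.

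For $d(G)$ there is a local description: by the work of Gasch\"utz \cite{Ga} and of Dalla Volta and Lucchini \cite{DVL}, it is a maximum taken over the crowns of $G$. We prove that $d_I(G)$ has a description of the same kind, up to a small error. For a non-abelian chief factor $A$ of $G$, let $k(A)$ be the number of conjugacy classes of the group $A$, and let $\delta_G(A)$ be the number of factors $G$-equivalent to $A$ in a chief series (the definition is recalled in Section \ref{chief}). Put
$$\theta(G)=\max_A\frac{\log\delta_G(A)}{\log k(A)},$$
where $A$ ranges over the non-abelian chief factors, and $\theta(G)=0$ if there are none.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every $d$-generated finite group $G$ of composition length $c\geq2$ satisfies
$$\theta(G)\leq d_I(G)\leq\theta(G)+Cd\sqrt{\log c}.$$
\end{thm}

The soluble examples of \cite{DLpro} show that the error cannot be bounded in terms of $d$ alone. It is however small enough to determine the extremal behaviour of $d_I$, including the leading constant.

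\begin{thm}\label{asym}
Fix $d\geq2$. Consider any one of the following classes:
\begin{enumerate}
\item the finite groups of composition length at most $n$;
\item the groups of order at most $2^n$;
\item the subgroups of $\sym(n)$;
\item the finite subgroups of $\GL(n,F)$, where $F$ is any field.
\end{enumerate}
As $n\to\infty$, the maximum of $d_I(G)$ over the $d$-generated groups in the class is asymptotic to
$$f_d(n)=\frac1\pi\sqrt{\frac32\,(d-1)\ln n\cdot\ln\ln n}.$$
In {\rm(4)} the convergence is uniform in $F$.
\end{thm}

Thus, when $d(G)$ is bounded, the estimate $\log_2|G|$ drops to about $\sqrt{\log\log|G|}$, and the powers of alternating groups considered in \cite{ig} are asymptotically the worst among all finite groups. For transitive groups, which are the ones that occur for irreducible polynomials, the bound improves further.

\begin{cor}\label{trans}
A $d$-generated transitive group of degree $n\geq2$ is invariably generated by $O(d\sqrt{\log n})$ elements.
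\end{cor}

Uniformly random elements cannot give such bounds, since a $2$-generated group may require about $\sqrt{|G|}$ of them (see \cite{ig}). Nor can we afford a new element for each term of the generalized Fitting series, whose length may be of the order of $\log c$. The same element has to serve many chief factors at different levels. Our starting point is the lifting criterion of Detomi and Lucchini \cite[Proposition 8]{DL}, which shows that the usefulness of an element for an abelian chief factor is measured by its fixed space. We obtain large fixed spaces, and their analogue for non-abelian factors, by confining the element to a subgroup $K$. The index of $K$ is so small that $K$ nearly covers most of a chief series, and the factors on which the construction fails are visible in a much smaller quotient of $G$. We then repeat the construction in that quotient. The proofs depend on the classification of the finite simple groups.

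In Section \ref{chief} we prove the lower bound of Theorem \ref{main} and deal with the maximal subgroups lying at a single level. Section \ref{linear} collects what we need on irreducible linear groups. The subgroup $K$ is constructed in Section \ref{one}. Theorem \ref{main} and Corollary \ref{trans} are proved in Section \ref{bound}, and Section \ref{extremal} contains the proof of Theorem \ref{asym} and two questions.

\section{Chief factors and maximal subgroups}\label{chief}

\noindent{\bf Notation:} All groups are finite, $\log$ is taken to base $2$, and $c(G)$ is the composition length of $G$. We write $a\ll b$ or $a=O(b)$ with absolute implied constants. An element \emph{avoids} a subgroup $M$ of $G$ if it lies in no conjugate of $M$; this depends only on its coset modulo the core $M_G$. A set of elements avoids a family of subgroups if each member of the family is avoided by one of the elements. So a set invariably generates $G$ if and only if it avoids the family of all maximal subgroups.

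\medskip

We use the following known facts about a non-abelian simple group $S$.
\begin{enumerate}
\item[(S1)] $S$ is invariably generated by two elements (\cite[Theorem 1.3]{ig}, \cite{GM}).
\item[(S2)] $\out(S)$ is soluble of derived length at most $3$, and $|\out(S)|\ll\log|S|$.
\item[(S3)] If $S$ is not alternating, then $\log|S|\ll(\log k(S))^2$, and $\log|S|\ll(\log|S:R|)^2$ for every proper subgroup $R$.
\item[(S4)] $\ln k(\alt(m))\sim\pi\sqrt{2m/3}$, and a non-trivial projective representation of $\alt(m)$ over any field has degree $\gg m$.
\end{enumerate}
For outer automorphisms and minimal degrees see \cite[Chapter 5]{KL}. Statement (S3) holds because a simple group of Lie type of rank $r$ over $\mathbb F_q$ has order $q^{O(r^2)}$, while its class number \cite{FG} and its minimal degree are at least $q^{\varepsilon r}$ for an absolute $\varepsilon>0$. The first part of (S4) follows from the Hardy--Ramanujan formula for the number of partitions.

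Let $M$ be a maximal subgroup of $G$, and let $I(M)/M_G$ be the socle of the primitive group $G/M_G$. This socle is also the generalized Fitting subgroup of $G/M_G$. It is either a minimal normal subgroup containing its own centralizer, or the product of two non-abelian minimal normal subgroups, each the centralizer of the other. In the second case $M/M_G$ meets it in the graph of an isomorphism between the two (see \cite[Chapter 1]{classes}).

For a chief factor $A=X/Y$, let $I(A)=XC_G(A)$ be the group of elements inducing inner automorphisms on $A$. We say that $M$ \emph{belongs to} $A$ if $Y\leq M$ and $X\not\leq M$. Then $A$ is $G$-isomorphic to a minimal normal subgroup of $G/M_G$, and $I(A)=I(M)$. Every maximal subgroup belongs to exactly one factor of a given chief series.

Two non-abelian chief factors are \emph{$G$-equivalent} if they are $G$-isomorphic to each other, or to the two minimal normal subgroups of a primitive quotient of $G$. This is an equivalence relation \cite{JL}. Let $A$ be non-abelian, put $\delta=\delta_G(A)$, and identify $A$ with the socle of $L=G/C_G(A)$. By \cite{crowns}, the \emph{crown-based power}
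$$L_\delta=\{(l_1,\dots,l_\delta)\in L^\delta\mid l_1A=\dots=l_\delta A\}$$
is a quotient of $G$. The next lemma extends the counting used for direct powers in \cite[Proposition 2.5]{ig}; its first inequality is well known \cite{DVL}.

\begin{lemma}\label{lower}
If $A$ is a non-abelian chief factor of a $d$-generated group $G$, then $\delta_G(A)\leq|A|^{d-1}$ and $\delta_G(A)\leq k(A)^{d_I(G)}$. In particular $\theta(G)\leq d_I(G)$.
\end{lemma}

\begin{proof}
The coordinates of $d$ generators of $L_\delta$ form $\delta$ generating $d$-tuples of $L$, which are congruent modulo $A$ and pairwise non-conjugate under $A$. As $A$ acts semiregularly on generating tuples, $\delta|A|\leq|A|^d$.

By the orbit-counting lemma, $A$ has at most $|A|^{-1}\sum_{a\in A}|C_A(a)|=k(A)$ orbits by conjugation on any coset $lA$. Let $g_1,\dots,g_t\in L_\delta$ with $k(A)^t<\delta$. Then there are $i\neq j$ such that, for every $s$, the $i$-th and $j$-th coordinates of $g_s$ are $A$-conjugate. So each $g_s$ has a conjugate in the proper subgroup defined by $l_i=l_j$.
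\end{proof}

If $G/M_G$ has a non-abelian minimal normal subgroup $A$, we put
$$\theta(M)=\log\delta_G(A)/\log k(A).$$
Otherwise we put $\theta(M)=0$. The abelian part of the following proposition is close to \cite[Lemma 2]{DLperm}, and the non-abelian part to \cite[Lemma 20]{DL}.

\begin{prop}\label{layer}
Let $G$ be $d$-generated and let $N\trianglelefteq G$. Let $\mathcal M$ be a non-empty family of maximal subgroups such that $N\leq I(M)$ and $N\not\leq M$ for all $M\in\mathcal M$. Then $\mathcal M$ is avoided by a set of at most $d+\max_{M\in\mathcal M}\theta(M)+O(1)$ elements.
\end{prop}

\begin{proof}
We treat separately the members of $\mathcal M$ for which $I(M)/M_G$ is abelian and those for which it is not. In each case we may factor out $N\cap\bigcap_M M_G$, and so assume that this intersection is trivial.

In the first case $N$ is abelian and $N\cap\frat(G)=1$, so $N$ has a complement $H$. If $h_1v_1,\dots,h_dv_d$ generate $G$, with $h_i\in H$ and $v_i\in N$, then $N$ is the normal closure of $v_1,\dots,v_d$. Given $M$, some $v_i$ lies outside $M_G$. Its image is a non-trivial element of the regular normal subgroup of $G/M_G$, so it avoids $M$.

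In the second case $N=N_1\times\dots\times N_s$, where the $N_i$ are non-abelian minimal normal subgroups of $G$. Each $M$ contains all but one or two of them, and no $N_i$ lies in every $M$. Let $a_i,b_i$ invariably generate a simple factor $S$ of $N_i$. Suppose that $N_i$ is the only one not contained in $M$. Since $G=MN_i$, the conjugates of $M$ meet $S$ in the $S$-conjugates of the proper subgroup $M\cap S$. Hence $a_1\cdots a_s$ or $b_1\cdots b_s$ avoids $M$.

Suppose next that $M$ contains neither $N_j$ nor $N_i\cong S^n$, where $j<i$. Then $N_j$ and $N_i$ are $G$-equivalent, and $M\cap(N_j\times N_i)$ is the graph of an isomorphism $\alpha:N_j\to N_i$. An element $(x_1,\dots,x_s)$ of $N$ avoids $M$ unless $x_i$ is conjugate to $x_j^\alpha$ in $N_i$. Modulo inner automorphisms, $\alpha$ commutes with the action of $G$. Two such isomorphisms therefore differ by an element of $\out(N_i)=\out(S)\wr\sym(n)$ centralizing the image of $G$. This image is transitive on the $n$ factors, so its centralizer has order at most $n|\out(S)|$.

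Now choose, for $i=1,\dots,s$ in turn, a $t$-tuple of conjugacy classes of $N_i$ which is not the image of an earlier tuple under any such $\alpha$. This is possible if
$$k(N_i)^t\geq\delta_G(N_i)\,n\,|\out(S)|.$$
Since $k(N_i)=k(S)^n$, (S2)--(S4) give $n|\out(S)|\leq k(N_i)^{O(1)}$. So we can take $t=\max\theta(M)+O(1)$. Representatives of the chosen classes are the coordinates of $t$ elements of $N$ which avoid the remaining subgroups.
\end{proof}

The \emph{height} $h(G)$ is the generalized Fitting height, that is, the least length of a normal series with quasinilpotent factors. We have $h(G)\leq h(N)+h(G/N)$, and the class of groups of height at most $j$ is closed under normal subgroups, quotients and subdirect products.

\begin{lemma}\label{perm}
If $G\leq\sym(n)$, then $h(G)\leq3\log n$.
\end{lemma}

\begin{proof}
For primitive $G$ we have even $c(G)\leq\frac83\log n$, by \cite[Theorem 1.3]{GPRV}. An intransitive group is a subdirect product of its constituents. If $G$ is imprimitive, the kernel of the action on a block system is a subdirect product of normal subgroups of the group induced on a block by its stabilizer. The result follows by induction.
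\end{proof}

The \emph{depth} of a maximal subgroup $M$ is $h(G/I(M))=h(G/M_G)-1$, and the depth of a chief factor $A$ is $h(G/I(A))$. The two agree when $M$ belongs to $A$. If $A\cong S^n$ is non-abelian, then $G/I(A)$ embeds in $\out(S)\wr\sym(n)$, so
\begin{equation}\label{depth}
h(G/I(A))\leq3+3\log n.
\end{equation}

\section{Irreducible linear groups}\label{linear}

For $x\geq2$, call a group \emph{$x$-small} if each of its simple sections, abelian or not, has a proper subgroup of index at most $x$. A permutation group whose orbits have size at most $x$ is $x$-small. Indeed, if $J$ is a minimal subgroup mapping onto a given simple group, then the stabilizer in $J$ of a point moved by $J$ has proper image.

\begin{lemma}\label{irr}
Let $H\leq\GL(V)=\GL(r,q)$ be irreducible. There are a decomposition $V=W_1\oplus\dots\oplus W_n$, whose summands are permuted transitively by $H$, and a positive integer $u$ with $nu\leq r$, such that the following hold.
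\begin{enumerate}
\item $H$ has a normal subgroup of height at most $6$ whose quotient embeds in $\sym(nu^2)$. In particular $h(H)\leq6+6\log(nu)$.
\item If $H$ is $x$-small and $r\leq x$, then $\log|H:C_H(W_i)|\ll(\log x)^3\log|V|/(nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n$ as large as possible, so that the stabilizer of $W=W_1$ induces a primitive group $P$ on $W$. We recall the standard structure of $P$ (see \cite[Lemmas 2.13--2.17]{HR}). Let $Z$ be a maximal abelian normal subgroup of $P$ and put $Q=C_P(Z)$. Then $Z$ spans a field of some degree $e$ over $\mathbb F_q$, and $P/Q$ is cyclic of order dividing $e$. The group $F^*(Q)$ has centralizer $Z$ in $Q$. It is the central product of $Z$, of extraspecial groups $E_i$ of order $p_i^{1+2k_i}$ for distinct primes $p_i$, and of quasisimple groups $L_1,\dots,L_t$. An absolutely irreducible constituent for $F^*(Q)$ is faithful and is a tensor product, whence
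$$e\prod_ip_i^{k_i}\prod_jm_j\leq\dim W,$$
where $m_j\geq2$ is the degree of a faithful representation of $L_j$. Put $u=2^t\prod_ip_i^{k_i}$. Then $nu\leq r$ and
\begin{equation}\label{mu}
\max\{e,m_1,\dots,m_t\}\leq2\dim W/u.
\end{equation}

(1) Let $P_0$ be the kernel of the action of $P$ on the disjoint union of the sets $E_iZ/Z$ and $\{L_1,\dots,L_t\}$. This union has at most $u^2$ points. The group $P_0\cap Q$ centralizes $Z$ and $F(Q)/Z$, so it induces an abelian group on $F(Q)$. By (S2), it induces a group of height at most $4$ on $L_1\cdots L_t$. Hence $h((P_0\cap Q)/Z)\leq4$ and $h(P_0)\leq6$. The kernel of the natural map $H\to(P/P_0)\wr\sym(n)$ is a subdirect product of normal subgroups of $P_0$, and so is the required subgroup. The bound on $h(H)$ follows from Lemma \ref{perm}.

(2) We have
$$|P|\leq e\,q^e\cdot\prod_ip_i^{2k_i}|\Sp(2k_i,p_i)|\cdot t!\prod_j|\aut(L_j/Z(L_j))|.$$
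Since $u\leq x$, we have $t\leq\log x$, and the product over $i$ and the factor $t!$ have logarithms $O((\log x)^2)$. By (S2)--(S4), each factor in the last product has logarithm $O(m_j(\log x)^2)$. So \eqref{mu} gives $\log|P|\ll(\log x)^3\log|W|/u$. It remains to note that $|H:C_H(W_i)|=n|P|$, that $n\leq x$, and that $\log|V|\geq nu$.
\end{proof}

\begin{cor}\label{bottom}
A group $G$ of composition length $c\geq2$ has a normal subgroup $G_0$ of height at most $7$ such that $G/G_0$ is $c^2$-small.
\end{cor}

\begin{proof}
For each factor $A$ of a chief series, $G/C_G(A)$ has a normal subgroup $G_A/C_G(A)$ of height at most $6$ such that $G/G_A$ embeds in $\sym(c^2)$. This follows from Lemma \ref{irr} if $A$ is abelian, and from (S2) otherwise. As $\bigcap_AC_G(A)=F(G)$, we can take $G_0=\bigcap_AG_A$.
\end{proof}

The next lemma comes from the reduction of Aschbacher and Guralnick \cite{AG}. We include the short argument.

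\begin{lemma}\label{coh}
Let $V$ be a faithful irreducible $\mathbb F_pH$-module with $\h(H,V)\neq0$. Then there is an integer $s$ such that $|\h(H,V)|\leq|V|^{2/s}$ and $h(H)\leq4+3\log s$.
\end{lemma}

\begin{proof}
If $1\neq L\trianglelefteq H$, then $C_V(L)=0$, so $\h(H,V)$ embeds in $\h(L,V)$. As $F(H)$ is a $p'$-group, it must be trivial. Thus $L=F^*(H)$ is a direct product of non-abelian simple groups $L_1,\dots,L_s$, and $H\leq\aut(L)$ has height at most $4+3\log s$.

By the K\"unneth formula, an irreducible $L$-module on which two of the $L_i$ act non-trivially has zero first cohomology. So $V$ has an irreducible $L$-submodule on which exactly one $L_i$ acts non-trivially. Its $H$-translates span $V$. Hence $V=\bigoplus_i[V,L_i]$, and $H$ permutes the summands transitively. By Shapiro's lemma, $\h(H,V)\cong\h(N_H(L_1),[V,L_1])$, which embeds in $\h(L_1,[V,L_1])$. The last group has order at most $|[V,L_1]|^2$, because $L_1$ is $2$-generated.
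\end{proof}

\section{Avoiding many maximal subgroups with one element}\label{one}

\noindent{\bf Notation:} In this section $G$ is an $x$-small group with $c(G)\leq x$, and
$$\lambda=\log x,\qquad\ell=\lceil\sqrt\lambda\,\rceil,\qquad D=2^\ell,\qquad\rho=D^{-6}.$$
We assume that $x$ exceeds a suitable absolute constant, so that $D$ is larger than each quantity $O(\lambda^4)$ appearing below. A chief factor or a maximal subgroup is \emph{deep} if its depth is at least $100\ell$. Two chief factors $A,A'$ are \emph{alike} if they are isomorphic as groups and $I(A)=I(A')$. In particular, $G$-isomorphic factors are alike, and so are the two minimal normal subgroups of a primitive quotient. A chief factor is \emph{rare} if fewer than $D^3$ factors of a chief series are alike to it, and \emph{common} otherwise.

\medskip

If $A$ is an abelian chief factor, then $\log|A|\leq\lambda c(A)$. If $A\cong S^n$ is non-abelian, then $n=c(A)\leq x$ and $|S|\leq x!$, so $\log(n|\out(S)|)\ll\lambda$. Using Lemma \ref{irr}(2) for all $n$ summands in the abelian case, we see that every chief factor satisfies
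\begin{equation}\label{top}
c(G/I(A))\leq\log|G:I(A)|\leq D\,c(A).
\end{equation}
Moreover, by \eqref{depth}, a deep non-abelian factor $S^n$ has $n\geq D^{32}$.

\begin{prop}\label{local}
Let $A=X/Y$ be a deep rare chief factor of $G$, and let $Y\leq B\leq X$ with $\log|X:B|<c(A)/8$. Then there is a subgroup $K_A$ of $G$ containing $X$ such that
\begin{enumerate}
\item $\log|G:K_A|\leq D^{-5}c(A)$;
\item for every $g\in K_A$, some element of $gB$ avoids all the maximal subgroups belonging to $A$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Y=1$.

\medskip

\noindent\emph{Suppose that $A$ is abelian.} We write $V=A$ additively. Put $H=G/C_G(V)$, $q=|\End_G(V)|$ and $|V|=q^r$, and apply Lemma \ref{irr} to $H\leq\GL(r,q)$. Since $h(H)\geq100\ell$, we have $r\geq nu\geq D^{15}$.

The maximal subgroups belonging to $V$ are its complements, and they form at most $|\h(G/V,V)|$ conjugacy classes. As $V$ is rare, $|\Hom_G(C_G(V)/V,V)|\leq q^{D^3}$. The inflation-restriction sequence and Lemma \ref{coh} give
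\begin{equation}\label{classes}
|\h(G/V,V)|\leq q^{D^3}|\h(H,V)|\leq|V|^{D^{-12}+2D^{-32}}<|V|^{\rho/2}.
\end{equation}

Let $B_i=B\cap(W_i\oplus\dots\oplus W_n)$ and $B_{n+1}=0$. Let $J$ consist of the $\lceil\rho n\rceil$ indices $i$ for which $|B_i:B_{i+1}|$ is largest, and let $\pi$ be the projection of $V$ onto $W_J=\bigoplus_{i\in J}W_i$. Then
\begin{equation}\label{proj}
|\pi(B)|\geq\prod_{i\in J}|B_i:B_{i+1}|\geq|B|^\rho\geq|V|^{\rho/2}.
\end{equation}
Put $K_A=C_G(W_J)$. We have $|J|/(nu)\leq\rho+1/(nu)\leq2\rho$, so Lemma \ref{irr}(2) gives $\log|G:K_A|\ll\lambda^4\rho\,c(A)$. This proves (1).

An element $g\in K_A$ centralizes $W_J$ and permutes the other summands, so $\pi([V,g])=0$. Let $M$ be a complement of $V$. The vectors $v$ for which $gv$ lies in a conjugate of $M$ form a single coset of $[V,g]$, and so all have the same image under $\pi$. Thus each class of complements excludes one value of $\pi(v)$. By \eqref{classes} and \eqref{proj}, some $v\in B$ is not excluded. This proves (2).

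\medskip

\noindent\emph{Suppose that $A=S_1\times\dots\times S_n$ is non-abelian.} Since $|A:B|<2^{n/8}$, there are fewer than $n/8$ indices $i$ for which $B\cap(S_1\times\dots\times S_i)$ fails to project onto $S_i$. The same holds for $B\cap(S_i\times\dots\times S_n)$. When both subgroups project onto $S_i$, their commutator is $S_i$. So $\Gamma=\{i\mid S_i\leq B\}$ has at least $3n/4$ elements.

We claim that $\Gamma$ has pairwise disjoint subsets $J_0,J_1,J_2,J_3$ with
$$|J_0|=2,\qquad|J_1\cup J_2|\leq4\rho n,\qquad|J_3|=\lceil4\lambda\rceil,$$
such that $J_1\times J_2$ meets every orbit of $G$ on ordered pairs of distinct indices. Choose $J_0$ and $J_3$ arbitrarily. The rest $\Gamma'$ of $\Gamma$ has at least $2n/3$ elements. In an orbit of size $nk$, each index occurs $k$ times in each position. So at least $nk/3$ of its pairs lie in $\Gamma'\times\Gamma'$, and we can select greedily at least $n/12$ of these which are pairwise disjoint. Place each element of $\Gamma'$, independently, in $J_1$ with probability $\rho$, in $J_2$ with probability $\rho$, and otherwise in neither. There are fewer than $n$ orbits, so the probability that $J_1\times J_2$ misses one is at most $n\exp(-\rho^2n/12)<1/2$. By Markov's inequality, the probability that $|J_1\cup J_2|>4\rho n$ is at most $1/2$. The claim follows.

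Let $J$ be the union of the four sets, so that $|J|\leq5\rho n$. Let $K_A$ consist of the elements which normalize $S_i$ and induce an inner automorphism on it, for every $i\in J$. Then $\log|G:K_A|\leq|J|\log(n|\out(S_1)|)\ll\lambda\rho n$, which gives (1).

Let $g\in K_A$. After multiplying $g$ by an element of $\prod_{i\in J}S_i\leq B$, we can make it act on $S_i$ as conjugation by any prescribed $z_i\in S_i$, for all $i\in J$. Fix $y_i\in G$ with $S_i^{y_i}=S_1$. Let $\mathcal T$ be the set of normal subgroups $T$ of $N_G(S_1)$ such that $A\leq T$ and $N_G(S_1)/T$ is almost simple. Each $T$ is the centralizer in $N_G(S_1)$ of one of its chief factors, so $|\mathcal T|\leq\log|G|\leq x^3$. We prescribe the $z_i$ so that:
\begin{enumerate}
\item[(a)] the two elements $z_i^{y_i}$, $i\in J_0$, invariably generate $S_1$;
\item[(b)] $z_i=1$ for $i\in J_1$, and $z_i\neq1$ for $i\in J_2$;
\item[(c)] $\{i\in J_3\mid z_i=1\}\neq\{i\in J_3\mid g^{y_i}\in T\}$ for every $T\in\mathcal T$.
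\end{enumerate}
Condition (c) can be met because its right-hand side depends only on $T$ and $gA$, and $2^{|J_3|}>|\mathcal T|$.

Assume that the resulting element $g$ lies in a maximal subgroup $M$ with $MA=G$. The conjugates of $M$ are its conjugates under $A$. Let $U$ be the group of automorphisms induced by $N_M(S_1)$ on $S_1$. Each $g^{y_i}$ lies in an $A$-conjugate of $M$, so conjugation by $z_i^{y_i}$ lies in an $\inn(S_1)$-conjugate of $U$. By (a), $U\geq\inn(S_1)$. The projection of $M\cap A$ to $S_1$ is $U$-invariant, and hence is $S_1$ or $1$.

If it is $S_1$, then $M\cap A$ is a proper subdirect subgroup of $A$. So its projection to $S_i\times S_j$ is the graph of an isomorphism for some $i\neq j$, and then for all pairs in the $G$-orbit of $(i,j)$. We may therefore take $i\in J_1$ and $j\in J_2$. As $g$ normalizes this graph and centralizes $S_i$, it centralizes $S_j$. This contradicts (b).

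If it is $1$, then $M$ complements $A$, and $T=AC_M(S_1)$ lies in $\mathcal T$, with $N_G(S_1)/T\cong U$. For every $A$-conjugate $M'$ of $M$ we have $M'\cap T=C_{M'}(S_1)$. Hence $g^{y_i}\in T$ if and only if $z_i=1$. This contradicts (c), and (2) follows.
\end{proof}

We now apply Proposition \ref{local} along a whole chief series. The subgroups $K_A$ are chosen from the bottom up, and the element is then built from the top down.

\begin{prop}\label{round}
If $G$ is $d$-generated, then there are a normal subgroup $N$ with $c(G/N)\leq c(G)/D$ and a set of $d+O(1)$ elements avoiding all the deep maximal subgroups that do not contain $N$.
\end{prop}

\begin{proof}
Fix a chief series of $G$. Let $N_1$ be the intersection of the subgroups $I(A)$, where $A$ runs over the common factors (an empty intersection is $G$). It suffices to take one $A$ from each class of alike common factors, so \eqref{top} gives $c(G/N_1)\leq D\cdot c(G)/D^3$. A deep maximal subgroup $M$ has $\theta(M)\leq\lambda/D^{32}\leq1$. By Proposition \ref{layer}, there are $d+O(1)$ elements avoiding the maximal subgroups that belong to a deep common factor and do not contain $N_1$.

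Next, start with $K=G$ and visit the deep rare factors $A=X/Y$ in ascending order. At $A$, put $B_A=(K\cap X)Y$. If $\log|X:B_A|<c(A)/8$, call $A$ \emph{good}, take the subgroup $K_A$ given by Proposition \ref{local} for $B=B_A$, and replace $K$ by $K\cap K_A$. Otherwise call $A$ \emph{bad} and leave $K$ unchanged. From this step on, $K$ is intersected only with subgroups containing $X$. So the final $K$ still satisfies $B_A=(K\cap X)Y$.

We have $\log|G:K|\leq D^{-5}c(G)$. On the other hand, $|G:K|$ is the product of the indices $|X:(K\cap X)Y|$ over all factors of the series. Therefore
\begin{equation}\label{bad}
\sum_{A\text{ bad}}c(A)\leq8D^{-5}c(G).
\end{equation}

Now start with $g=1$ and visit the good factors in descending order. At $A=X/Y$ we have $g\in K\leq K_A$. So we can multiply $g$ by an element of $K\cap X$ to make it avoid all the maximal subgroups belonging to $A$. The new element is again in $K$, and the later steps do not change it modulo $Y$. The final $g$ thus avoids every maximal subgroup belonging to a good factor.

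Finally, for a bad factor $A$, let $R(A)$ be the intersection of $I(A)$ with the cores of all the maximal subgroups $M$ belonging to $A$. A chief factor of $G$ between $R(A)$ and $I(A)$ is $G$-isomorphic to a minimal normal subgroup of one of the groups $G/M_G$, and so is alike to $A$. Since $A$ is rare, \eqref{top} gives $c(G/R(A))\leq(D+D^3)c(A)$. Put $N=N_1\cap\bigcap_{A\text{ bad}}R(A)$. By \eqref{bad},
$$c(G/N)\leq D^{-2}c(G)+16D^{-2}c(G)\leq c(G)/D.$$
A deep maximal subgroup not containing $N$ does not contain $N_1$ and does not belong to a bad factor. So it is avoided by one of the elements chosen above.
\end{proof}

\begin{cor}\label{deep}
If $G$ is $d$-generated, its deep maximal subgroups are avoided by a set of $O(d\ell)$ elements.
\end{cor}

\begin{proof}
The hypotheses of this section pass to $G/N$ with the same $x$, and a maximal subgroup containing $N$ has the same depth in $G$ and in $G/N$. Since $D^{\ell+1}>x$, we reach the trivial group after at most $\ell+1$ applications of Proposition \ref{round}.
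\end{proof}

\section{A bound for $d_I(G)$ in an arbitrary finite group}\label{bound}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is in Lemma \ref{lower}. Since $d_I(G)\leq2c$ by \cite[Theorem 3.1]{ig}, we may assume that $c$ is large. Put $x=c^2$, define $\lambda$ and $\ell$ as in Section \ref{one}, and let $y=(\log\lambda)^2$.

Call a maximal subgroup $M$ \emph{critical} if $G/M_G$ has a minimal normal subgroup $\alt(m)^n$ with $n\leq y<m$. Let $N$ be the intersection of the subgroups $I(M)$ with $M$ critical. Every non-abelian composition factor of $G/N$ is a section of $\sym(\lfloor y\rfloor)$, so no critical subgroup contains $N$. By Proposition \ref{layer}, the critical subgroups are avoided by $\theta(G)+d+O(1)$ elements. We have to avoid the others with $O(d\ell)$ elements.

We claim that a non-critical maximal subgroup $M$ of depth $j$ satisfies
\begin{equation}\label{decay}
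\theta(M)\ll d\ell\,2^{-j/12}.
\end{equation}
We may assume that $G/M_G$ has a non-abelian minimal normal subgroup $A\cong S^n$. By \eqref{depth} it suffices to show that $\theta(M)\ll d\ell\,n^{-1/4}$. Lemma \ref{lower} and the inequality $\delta_G(A)\leq c$ give
\begin{equation}\label{min}
\theta(M)\leq\frac{\min\{\lambda/n,\ d\log|S|\}}{\log k(S)}\leq\sqrt{\frac{d\lambda}{n}}\cdot\frac{\sqrt{\log|S|}}{\log k(S)}.
\end{equation}
If $S$ is not alternating, we are done by (S3). Let $S=\alt(m)$, so that $\log k(S)\gg\sqrt m$. If $m\geq\lambda$, the first bound in \eqref{min} gives $\theta(M)\ll\ell/n$. If $m<\lambda$ and $n>y$, the second gives $\theta(M)\ll\sqrt{d\lambda\log\lambda/n}\leq\sqrt{d\lambda}\,n^{-1/4}$. In the remaining case $n\leq y$, and so $m\leq y$ because $M$ is not critical. Then $\theta(M)\ll d\sqrt y\log y\ll d\ell\,y^{-1/4}$. This proves \eqref{decay}.

Let $G_0$ be as in Corollary \ref{bottom}. Each non-critical maximal subgroup is of at least one of the following three kinds.

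\smallskip

\emph{Subgroups of depth less than $100\ell$.} Let $R_j$ be the smallest normal subgroup of $G$ with $h(G/R_j)\leq j$. If $M$ has depth $j$, then $R_j\leq I(M)$ and $R_j\not\leq M$. By Proposition \ref{layer} and \eqref{decay}, the number of elements needed for these subgroups is
$$\ll\sum_{0\leq j<100\ell}\bigl(d+d\ell\,2^{-j/12}\bigr)\ll d\ell.$$

\emph{Subgroups not containing $G_0$.} Let $1=F_0\leq\dots\leq F_7=G_0$ be the generalized Fitting series of $G_0$. If $F_{i-1}\leq M$ and $F_i\not\leq M$, then the image of $F_i$ in $G/M_G$ is quasinilpotent and normal, so $F_i\leq I(M)$. Seven applications of Proposition \ref{layer}, together with \eqref{decay}, show that $O(d\ell)$ elements suffice.

\smallskip

\emph{Subgroups of depth at least $100\ell$ containing $G_0$.} These are avoided by $O(d\ell)$ elements, by Corollary \ref{deep} applied to $G/G_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trans}]
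We have $c(G)\leq4n/3$ by \cite[Theorem 1.2]{GPRV}. So it suffices to show that a chief series of $G$ has at most $3\log n$ non-abelian factors, for then $\theta(G)\leq\log(3\log n)$. We argue as in \cite{tracey}. Embed $G$ in $R\wr T$, where $R$ is the primitive group induced on a minimal block of size greater than $1$, and $T$ is the group induced on the $s$ translates of this block. Let $X/Y$ be a non-abelian factor in a chief series of $R$. The image of $G\cap X^s$ in $(X/Y)^s$ has $R$-invariant projections, so it is trivial or subdirect. In the second case it is a product of diagonal subgroups permuted transitively by $G$, hence a chief factor of $G$. The kernel of $G\to T$ therefore contributes at most $c(R)\leq3\log(n/s)$ non-abelian chief factors, and we conclude by induction.
\end{proof}

\section{Extremal examples and some questions}\label{extremal}

\begin{proof}[Proof of Theorem \ref{asym}]
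Put $\nu=\ln n$ and $\beta=\pi\sqrt{2/3}$, and define the real number $m_0$ by $(d-1)m_0\ln m_0=\nu$. Then $m_0\sim\nu/((d-1)\ln\nu)$, so
$$\frac{\nu}{\beta\sqrt{m_0}}\sim f_d(n).$$

Let $G$ be $d$-generated with $c(G)\leq n$, and let $A\cong S^t$ be a non-abelian chief factor. By Lemma \ref{lower},
$$\frac{\ln\delta_G(A)}{\ln k(A)}\leq\frac{\min\{\nu,\ (d-1)\ln|S|\}}{\ln k(S)}.$$
The right-hand side is $O(d\sqrt\nu)$ if $S$ is not alternating, by (S3), and also if $S=\alt(m)$ with $m\leq\sqrt\nu$. For larger $m$, (S4) shows that it is at most
$$\frac{1+o(1)}{\beta}\min\Bigl\{\frac{\nu}{\sqrt m},\ (d-1)\sqrt m\ln m\Bigr\}\leq(1+o(1))\frac{\nu}{\beta\sqrt{m_0}},$$
since the first term of the minimum decreases with $m$, the second increases, and they agree at $m_0$. As $d\sqrt\nu=o(f_d(n))$, Theorem \ref{main} gives $d_I(G)\leq(1+o(1))f_d(n)$. This is the upper bound for the class (1). It implies the upper bounds for (2) and (3), where the composition length is at most $n$ and $4n/3$ respectively.

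Let $G$ be a finite subgroup of $\GL(n,F)$, where we may take $F$ algebraically closed. Let $U$ be the largest unipotent normal subgroup of $G$. Then $\overline G=G/U$ acts faithfully on the direct sum of the composition factors of $F^n$. By the theorems of Collins \cite{Co0,Cop}, $\overline G$ has a normal subgroup of index $n^{O(n)}$ which is a central product of an abelian group and quasisimple groups. Also $\overline G$ has at most $n$ components, because an irreducible module for their product on which $t$ of them act non-trivially has dimension at least $2^t$. Hence $c(\overline G/F(\overline G))\ll n\log n$. Proposition \ref{layer}, applied to the nilpotent groups $U$ and $F(\overline G)$, gives
$$d_I(G)\leq d_I(\overline G/F(\overline G))+O(d)\leq(1+o(1))f_d(n).$$

For the lower bounds we use powers of alternating groups, as in \cite[Proposition 2.5]{ig}. Let $m$ be the largest integer with $m^2(m!)^{d-1}\leq n$, and put
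$$\delta=\bigl\lfloor(m!)^{d-1}/2^{d+1}\bigr\rfloor,\qquad G=\alt(m)^\delta.$$
By Dixon's theorem \cite{dixon69}, $\alt(m)$ has $(1+o(1))(m!/2)^d$ generating $d$-tuples. For large $n$ these form at least $\delta$ orbits under $\aut(\alt(m))=\sym(m)$, so $G$ is $d$-generated \cite{hall}. The group $G$ has order at most $2^n$ and a faithful permutation representation of degree $m\delta\leq n$, so it lies in all four classes. Finally $\ln\delta\sim\nu$ and $m\sim m_0$, and Lemma \ref{lower} gives
$$d_I(G)\geq\frac{\ln\delta}{\ln k(\alt(m))}\sim\frac{\nu}{\beta\sqrt{m_0}}\sim f_d(n).\qedhere$$
\end{proof}

The extremal permutation groups above have very many orbits, and Corollary \ref{trans} shows that transitive groups cannot reach the bound of Theorem \ref{asym}.

\begin{question}
Is the order of magnitude $\sqrt{\log n}$ attained by $2$-generated transitive groups of degree $n$, for infinitely many $n$?
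\end{question}

The extremal groups also have a very large number of normal subgroups. At the opposite end, a group with a unique chief series has $\theta(G)=0$, so only the error term of Theorem \ref{main} remains.

\begin{question}
Is $d_I(G)$ bounded by an absolute constant on the finite groups with a unique chief series?
\end{question}

\end{document}
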